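\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{thmintrod}{Theorem}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\HH}{\mathbb{H}^2}

\title[Embedded Disks in Hyperbolic Orbifolds]{Embedded Disks in Hyperbolic Orbifolds:\\ A Short Proof of Fanoni's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Fanoni's theorem that the $(2,3,7)$ orbifold is the unique orientable hyperbolic $2$-orbifold with the smallest maximum injectivity radius. Euler's formula and an area bound for triangles handle all signatures at once.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to give a short, self-contained proof of a theorem of Fanoni \cite{fanoni}. Let $\rho_T=\arccosh\sqrt{t_0}\approx 0.187728$, where $t_0$ is the only root larger than $1$ of
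\begin{equation}\label{cubic}
\left(4-\cos^2\frac{\pi}{7}\right)t^3-5t^2+2t-\frac14=0.
\end{equation}

\begin{thmintrod}\label{main}
The maximum injectivity radius of an orientable hyperbolic $2$-orbifold of finite area is at least $\rho_T$. It equals $\rho_T$ exactly when the orbifold is the sphere with three cone points of orders $2$, $3$ and $7$.
\end{thmintrod}

Fanoni's motivation was to find, on any hyperbolic surface, a disk of definite size that every nontrivial automorphism moves off itself. Passing to the quotient by the group $\Aut^+(S)$ of orientation preserving isometries gives her second result.

\begin{thmintrod}\label{aut}
Every orientable hyperbolic surface $S$ of finite area contains an embedded open disk of radius $\rho_T$ whose images under the elements of $\Aut^+(S)$ are pairwise disjoint. A larger disk with this property exists if and only if $S$ is not a Hurwitz surface.
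\end{thmintrod}

For surfaces, the sharp lower bound on the maximum injectivity radius is due to Yamada \cite{yamada}, with later proofs by Fanoni \cite[Appendix]{fanoni} and Gendulphe \cite{schwarz}. Sharp upper bounds were found by Bavard \cite{bavard} and DeBlois \cite{deblois}. The only earlier proof of Theorem \ref{main} that we know of is Fanoni's. It first computes the maximum injectivity radius of every sphere with three singular points. It then treats the other signatures in several groups, using pants decompositions, triangles of large area, right-angled pentagons and a separate construction for the orders $(2,2,2,3)$.

We instead lift a largest embedded disk to a packing of the hyperbolic plane and add up the angles at one vertex of its contact graph. If the radius is less than $\pi/14$, this single count shows that the orbifold is a sphere with three cone points and also gives an equation for the radius. No numerical value of $\rho_T$ is needed.

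Several ingredients come from earlier work. Equation \eqref{angles} and the reduction to three triples in Lemma \ref{compare} appear in \cite{fanoni}, whose appendix also studies the angles between shortest loops at a maximum point. Lemma \ref{three} is a variational argument of Voronoi type, as in Bavard \cite{hermite}. Gendulphe \cite{morse} combines such an argument with Euler's formula to maximize the injectivity radius over Teichm\"uller space. Contact graphs with convex faces were used for packings of the sphere by Sch\"utte and van der Waerden \cite{schutte}, and Lemma \ref{hurwitz} is the classical computation behind Hurwitz's $84(g-1)$ bound. We prove each of these facts in the form we need.

Section \ref{prelim} contains notation and two elementary lemmas. In section \ref{small} we describe the orbifolds with small maximum injectivity radius, and in section \ref{triangular} we compare them. The two theorems are deduced in section \ref{final}.

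\section{Notation and preliminary results}\label{prelim}

An \emph{orbifold} is a finite area quotient $O=\HH/\Gamma$, where $\Gamma$ is a discrete group of orientation preserving isometries. Cusps are allowed. The open disk of radius $r$ centered at $x\in\HH$ embeds in $O$ if and only if $r\leq r_x$, where
$$r_x=\frac12\min_{\gamma\in\Gamma\setminus\{1\}}d(x,\gamma x).$$
This defines a continuous function on $O$ which tends to $0$ in the cusps. So it has a maximum $r(O)>0$, the \emph{maximum injectivity radius} of $O$.

For integers $2\leq a\leq b\leq c$ with $\frac1a+\frac1b+\frac1c<1$, we write $O_{a,b,c}$ for the sphere with three cone points of orders $a$, $b$ and $c$. It is unique up to isometry and has area $2\pi(1-\frac1a-\frac1b-\frac1c)$. The regular $n$-gon with sides of length $2r$ has interior angle
$$\alpha_n(r)=2\arcsin\frac{\cos(\pi/n)}{\cosh r}.$$
We include the degenerate case $\alpha_2(r)=0$. The angle $\alpha_n(r)$ is strictly increasing in $n$ and, for $n\geq3$, strictly decreasing in $r$. See \cite{beardon} for this background.

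\begin{lemma}\label{polygon}
If all sides but at most one of a compact convex $n$-gon in $\HH$ have length $2r$, its angle sum is at least $(n-2)(\pi-2r)$.
\end{lemma}

\begin{proof}
Consider first a triangle with a side $\sigma$ of length $2r$. Place it in the upper half-plane with the opposite vertex vertically above the midpoint of $\sigma$. It then lies in the convex region vertically above $\sigma$, whose area is $\int_\sigma|dx|/y\leq 2r$. So its angle sum is at least $\pi-2r$. In general, the diagonals from an endpoint of the exceptional side (or from any vertex, if there is no such side) cut the polygon into $n-2$ triangles of this kind.
\end{proof}

\begin{lemma}\label{hurwitz}
Let $g\geq0$ be an integer, let $m_1,\dots,m_f\in\{1,2,\dots,\infty\}$, and set
\begin{equation}\label{mu}
\mu=2g-2+\sum_{i=1}^f\left(1-\frac1{m_i}\right).
\end{equation}
If $0<\mu<\frac16$, then $g=0$, all the $m_i$ are finite, and exactly three of them exceed $1$.
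\end{lemma}

\begin{proof}
Discard the $m_i$ equal to $1$. Each remaining summand is $\frac12$ or lies in $[\frac23,1]$. If $g\geq1$, then $\mu=0$ or $\mu\geq\frac12$. So $g=0$, and $\mu>0$ requires at least three summands. If there are more than three, or if some $m_i$ is infinite, then $\mu\geq\frac16$, except for $(2,2,2,2)$ and $(2,2,\infty)$, where $\mu=0$.
\end{proof}

\section{Orbifolds with small maximum injectivity radius}\label{small}

This section is devoted to the following statement.

\begin{prop}\label{structure}
If $r=r(O)<\frac{\pi}{14}$, then $O=O_{a,b,c}$ for some $a,b,c$, and
\begin{equation}\label{angles}
3\alpha_3(r)+\alpha_a(r)+\alpha_b(r)+\alpha_c(r)=2\pi.
\end{equation}
\end{prop}

\subsection{The shortest displacements}
Write $O=\HH/\Gamma$ and fix $p\in\HH$ with $r_p=r$. Since $r>0$, the stabilizer of $p$ is trivial. The set
$$M=\{\gamma\in\Gamma: d(p,\gamma p)=2r\}$$
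is finite and closed under inversion. Let $e$ be the number of distinct sets $\{\gamma,\gamma^{-1}\}$ with $\gamma\in M$, and let $u_\gamma$ be the unit vector at $p$ pointing to $\gamma p$.

\begin{lemma}\label{three}
The vectors $u_\gamma$, for $\gamma\in M$, do not all lie in a closed half-plane of $T_p\HH$ bounded by a line through the origin. Moreover, $e\geq3$.
\end{lemma}

\begin{proof}
We claim that no unit vector $w$ at $p$ satisfies both of the following for all $\gamma\in M$:
\begin{enumerate}
\item[(i)] $\langle w,u_\gamma+u_{\gamma^{-1}}\rangle\leq0$;
\item[(ii)] if $\gamma$ is hyperbolic, $w$ is not tangent to its axis.
\end{enumerate}
Suppose $w$ does. In the hyperboloid model, the geodesic with initial vector $w$ is $x(t)=\exp(t)\xi+\exp(-t)\eta$, where $\xi$ and $\eta$ are future-pointing null vectors. Taking Lorentz products, we get for $\gamma\in M$
$$\cosh d(x(t),\gamma x(t))=A\exp(2t)+B+C\exp(-2t),$$
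with $A=-\xi\cdot\gamma\xi\geq0$ and $C=-\eta\cdot\gamma\eta\geq0$. If $A=C=0$, then $\gamma$ fixes both ends of the geodesic, which (ii) excludes. So this function is strictly convex. By the first variation formula, its derivative at $0$ is $-\sinh(2r)\langle w,u_\gamma+u_{\gamma^{-1}}\rangle\geq0$. Hence $d(x(t),\gamma x(t))>2r$ for $t>0$. By discreteness, for small $t$ the same inequality holds for all nontrivial $\gamma\notin M$. Thus $r_{x(t)}>r(O)$, which is absurd, and the claim follows.

If the axis of some $\gamma\in M$ passes through $p$, its unit tangent vectors there are $u_\gamma$ and $u_{\gamma^{-1}}=-u_\gamma$. So a unit vector with $\langle w,u_\gamma\rangle\leq0$ for all $\gamma\in M$ would satisfy (i) and (ii). This proves the first assertion.

Suppose $e\leq2$. Then (i) consists of at most two homogeneous linear inequalities in the plane, so it has a unit solution. Condition (ii) is automatic unless the axis of some $\gamma\in M$ passes through $p$. In that case the inequality for $\gamma$ is trivial, so (i) has infinitely many unit solutions, of which (ii) excludes at most four. Either way we contradict the claim.
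\end{proof}

\subsection{The contact graph}
The open disks of radius $r$ centered at the points of $\Gamma p$ are disjoint. Join the centers of tangent disks by geodesic segments. Each segment consists of two radii, so we obtain a locally finite, $\Gamma$-invariant graph embedded in $\HH$. Let $X$ be the component containing $p$, and let $H\subseteq\Gamma$ be its stabilizer. Then $H$ contains $M$ and acts simply transitively on the vertices of $X$.

A \emph{face} is the closure of a component of $\HH\setminus X$. By Lemma \ref{three}, all angles between consecutive edges are less than $\pi$. So a segment with endpoints off $X$ cannot meet $X$ without crossing it, and whether it meets $X$ does not change as its endpoints move continuously in $\HH\setminus X$. Thus every face $F$ is convex. Its boundary is connected, being the image of $X$ under the nearest point projection to $F$. So $F$ is a compact polygon or is bounded by a single bi-infinite path.

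To treat cone points of order two like the others, we adopt a convention. An edge reversed by a half-turn in $H$ counts as two parallel edges, which enclose an extra face: a \emph{digon}, with both angles $0$. Topologically, we replace the edge by a thin lens. Now $H$ acts freely on $X$, each set $\{\gamma,\gamma^{-1}\}\subseteq M$ accounts for two edges at $p$, and $X/H$ is a bouquet of $e$ loops.

Let $F_1,\dots,F_f$ represent the $H$-orbits of faces, digons included. The stabilizer of $F_i$ in $H$ acts freely on the vertices of $F_i$ and preserves the orientation of $\partial F_i$. It is therefore cyclic, of some order $m_i\in\{1,2,\dots,\infty\}$, and a generator shifts $\partial F_i$ by $k_i$ edges, where $k_i$ is the number of orbits of vertices. So $F_i$ has $k_im_i$ sides. A digon has $k_i=1$ and $m_i=2$, and hence
\begin{equation}\label{sides}
m_i=1\quad\Longrightarrow\quad k_i\geq3.
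\end{equation}
Let $\theta_i$ be the sum of $k_i$ consecutive angles of $F_i$. Every corner of a face is equivalent under $H$ to exactly one of the $2e$ corners at $p$, so
\begin{equation}\label{sums}
\sum_i k_i=2e,\qquad \sum_i\theta_i=2\pi.
\end{equation}

The interior of $F_i$ projects in $\HH/H$ to an open disk if $m_i=1$, to a disk with one cone point of order $m_i$ if $1<m_i<\infty$, and to a topological punctured disk if $m_i=\infty$. Filling in the punctures gives a closed orientable surface, of some genus $g$, and Euler's formula reads
\begin{equation}\label{euler}
1-e+f=2-2g.
\end{equation}

\subsection{Counting angles and edges}

\begin{proof}[Proof of Proposition \ref{structure}]
For every $i$ we have
\begin{equation}\label{pinch}
(\pi-2r)\left(k_i-\frac2{m_i}\right)\leq\theta_i\leq\pi\left(k_i-\frac2{m_i}\right),
\end{equation}
and the second inequality is strict unless $F_i$ is a digon. Indeed, for a digon all three terms vanish. Any other compact face is a $k_im_i$-gon with angle sum $m_i\theta_i$, so Lemma \ref{polygon} and Gauss--Bonnet apply. If $m_i=\infty$, the second inequality holds because all angles are less than $\pi$. For the first, apply Lemma \ref{polygon} to the convex hull of $Nk_i$ consecutive vertices. Its angles are at most the corresponding angles of $F_i$, so $N\theta_i\geq(Nk_i-2)(\pi-2r)$, and we let $N\to\infty$.

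Define $\mu$ by \eqref{mu}. By \eqref{sums} and \eqref{euler}, we have $\sum_i(k_i-2/m_i)=2(1+\mu)$. Summing \eqref{pinch} therefore gives
$$(\pi-2r)(1+\mu)\leq\pi<\pi(1+\mu).$$
Since $\pi-2r>\frac{6\pi}7$, we get $0<\mu<\frac16$. By Lemma \ref{hurwitz}, $g=0$, all faces are compact, and exactly three of the $m_i$ exceed $1$. Call them $a\leq b\leq c$.

As its faces are compact, $X$ is unbounded. Any other component of the contact graph would be a translate of $X$ contained in a face, which is impossible. So $H=\Gamma$ and $O=O_{a,b,c}$.

Finally $f=e+1$ by \eqref{euler}, and \eqref{sides} yields
$$2e=\sum_ik_i\geq3+3(f-3)=3e-3.$$
Since $e\geq3$ by Lemma \ref{three}, equality holds and $f=4$. The three faces with $m_i>1$ have $k_i=1$, so they are regular polygons with $a$, $b$ and $c$ sides. The fourth has $m_i=1$ and $k_i=3$, so it is an equilateral triangle. The identity $\sum_i\theta_i=2\pi$ is now \eqref{angles}.
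\end{proof}

\section{Triangular orbifolds}\label{triangular}

We first identify the constant $\rho_T$, and then compare $(2,3,7)$ with the other triples.

\begin{lemma}\label{constant}
We have $r(O_{2,3,7})=\rho_T<\frac\pi{14}$ and $4\alpha_3(\rho_T)+\alpha_7(\rho_T)=2\pi$.
\end{lemma}

\begin{proof}
Let $r=r(O_{2,3,7})$. A disk of radius $r$ has area more than $\pi r^2$, and the orbifold has area $\pi/21$. So $r<1/\sqrt{21}<\pi/14$, and Proposition \ref{structure} gives $4\alpha_3(r)+\alpha_7(r)=2\pi$. In particular $\sin^2(2\alpha_3(r))=\sin^2(\alpha_7(r)/2)$. Put $t=\cosh^2r$. Since $\cos\alpha_3(r)=1-\frac1{2t}$, this becomes
$$\left(4-\frac1t\right)\left(2-\frac1t\right)^2=4\cos^2\frac\pi7,$$
which expands to \eqref{cubic}. The left-hand side is strictly increasing for $t\geq1$, so $t$ is the only root larger than $1$, and $r=\rho_T$.
\end{proof}

\begin{lemma}\label{compare}
Let $2\leq a\leq b\leq c$ be integers with $\frac1a+\frac1b+\frac1c<1$ and $(a,b,c)\neq(2,3,7)$. Then for every $r>0$
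$$\alpha_a(r)+\alpha_b(r)+\alpha_c(r)>\alpha_2(r)+\alpha_3(r)+\alpha_7(r).$$
\end{lemma}

\begin{proof}
We drop $r$ from the notation. Entry by entry, $(a,b,c)$ is at least one of $(2,3,8)$, $(2,4,5)$ and $(3,3,4)$. As $\alpha_n$ is strictly increasing in $n$, it suffices to show that
$$\alpha_4-\alpha_3>\alpha_7-\alpha_5\qquad\text{and}\qquad\alpha_3-\alpha_2>\alpha_7-\alpha_4.$$
Differentiating $\alpha_n$ with respect to $s=1/n$, we find
$$\alpha_n-\alpha_m=\int_{1/n}^{1/m}\frac{2\pi\sin\pi s}{\sqrt{\sinh^2r+\sin^2\pi s}}\,ds,$$
and the integrand is positive and increasing on $(0,\frac12]$. The interval $[\frac14,\frac13]$ is longer than $[\frac17,\frac15]$ and lies to its right. The same is true of $[\frac13,\frac12]$ and $[\frac17,\frac14]$. Both inequalities follow.
\end{proof}

\section{The sharp lower bound}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{constant}, $r(O_{2,3,7})=\rho_T$. Suppose another orbifold $O$ has $r=r(O)\leq\rho_T$. Since $\rho_T<\pi/14$, Proposition \ref{structure} shows that $O=O_{a,b,c}$ and that \eqref{angles} holds. Lemmas \ref{compare} and \ref{constant} then give
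$$2\pi>4\alpha_3(r)+\alpha_7(r)\geq4\alpha_3(\rho_T)+\alpha_7(\rho_T)=2\pi,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aut}]
The group $\Aut^+(S)$ is finite, so $O=S/\Aut^+(S)$ is an orbifold. An open disk in $\HH$ embeds in $O$ if and only if it embeds in $S$ with pairwise disjoint images under the elements of $\Aut^+(S)$. The largest radius of such a disk is therefore $r(O)$. The Hurwitz surfaces are exactly those for which $O=O_{2,3,7}$, so Theorem \ref{main} gives both statements.
\end{proof}

\end{document}
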